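# The critical dimension in the central limit theorem over rectangles with dependent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Lahiri proved the central limit theorem over rectangles in $\mathbb R^d$ for $\log d=o(\sqrt n)$, assuming independent, symmetric, sub-Gaussian coordinates. We prove it for dependent sub-exponential coordinates with vanishing third moments and correlations at most $1-a$, for any fixed $a>0$. If $a$ may tend to zero, the critical size of $\log d$ is $\max\{\sqrt{na},n^{1/3}\}$, up to logarithmic factors. For nondegenerate covariance, the worst-case error has exact order $\sqrt{(\log d)/n}+(\log d)^2/n$, with no smoothness assumption. All three results extend to any number of matching moments.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent centered random vectors in $\mathbb R^d$. Put $W=n^{-1/2}\sum_iX_i$, and assume that $\Sigma=\operatorname{Cov}W$ has unit diagonal. Let $Z\sim N(0,\Sigma)$ and
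$$\rho=\sup_A|P(W\in A)-P(Z\in A)|,\qquad L=\log(ed),$$
where $A$ ranges over axis-parallel rectangles. For a random vector $X$, write
$$\|X\|_*=\max_j\inf\{s>0:Ee^{|X_j|/s}\le2\}.$$
We say that $\Sigma$ has *gap* $a\in[0,1]$ if $\Sigma_{jl}\le1-a$ for all $j\ne l$. Such a matrix may be singular. For a fixed integer $k\ge4$, consider the following condition.

**(M$_k$)** Each $X_i$ has the same mixed moments of order at most $k-1$ as $N(0,\operatorname{Cov}X_i)$.

Condition (M$_4$) says only that all third moments vanish. It holds whenever $X_i$ and $-X_i$ have the same law.

### Previous results

Das and Lahiri [7] proved $\rho\to0$ for $L=o(\sqrt n)$ when each $X_i$ has i.i.d. symmetric coordinates satisfying a sub-Gaussian moment condition. They also showed that the exponent $1/2$ cannot be increased. The best results we know for dependent coordinates are as follows.

* Chernozhukov, Chetverikov and Koike [6, §4] obtained $\rho\lesssim L^2/n$ under zero skewness, provided the sum contains an independent, nondegenerate additive Gaussian component. This excludes bounded and discrete data.
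* Aronow and Lopatto [1] proved $\rho\lesssim L^{3/2}/\sqrt n$ for bounded summands and $\Sigma\succeq\sigma^2I$, removing a factor $\log n$ from [6]. This order is optimal when skewness is allowed [6, 9].
* Chernozhukov, Chetverikov, Kato and Koike [5] obtained the same bound under a pairwise correlation gap. Up to powers of $\log n$, they obtained it for arbitrary $\Sigma$ and sub-exponential coordinates; see also Lopes and Masini [10]. They also showed that symmetry does not improve this order when $\Sigma$ is unrestricted.

Without independent coordinates or a Gaussian component, these bounds require $L=o(n^{1/3})$ in the worst case. The paper [5] mentions a companion manuscript with moment-sensitive bounds under a correlation gap, which we have not been able to consult.

### New results

**Theorem 1 (exact rate).** *Assume (M$_k$), $\max_i\|X_i\|_*\le B$ and $\Sigma\succeq\sigma^2I$ with $\sigma>0$. Then*
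$$\rho\le C(k,B,\sigma)\,r_{n,d},\qquad r_{n,d}=\min\Big\{1,\ \sqrt{\frac Ln}+\frac{L^{k/2}}{n^{k/2-1}}\Big\}.$$
*Conversely, there is a finitely supported law, depending only on $k$, such that i.i.d. entries $X_{ij}$ with this law satisfy (M$_k$), $\Sigma=I$, and $\rho\ge c(k)r_{n,d}$ for all $n,d$.*

**Theorem 2 (a correlation gap suffices).** *Assume (M$_k$), $n^{-1}\sum_i\|X_i\|_*^k\le B^k$, and that $\Sigma$ has gap $a>0$. Then*
$$\rho\le C(k)\Big(\frac{B^kL^{k/2}}{a^kn^{k/2-1}}\Big)^{1/(2k+1)}.$$
*In particular, for fixed $a$ and $B$, $\rho\to0$ whenever $\log d=o(n^{1-2/k})$.*

By Theorem 1, this growth condition is also necessary for uniform convergence over the class, once $B$ exceeds a constant depending on $k$.

**Theorem 3 (the critical dimension for every gap).** *Let $d$ and $a\in[0,1]$ depend on $n$. Put*
$$\bar a=\max\{a,n^{-1/3}\},\qquad \ell=\log(e/\bar a),\qquad L_*=n^{1-2/k}\,\bar a^{\,2-6/k}.$$

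*(i) Assume (M$_k$), gap $a$, and $\max_i\|X_i\|_*\le B$ with $B$ fixed. If $L=o(L_*/\ell^2)$, then $\rho\to0$.*

*(ii) If $L\ge L_*\ell^k$ for all large $n$, there are arrays satisfying (M$_k$), with gap $a$ and $\max_i\|X_i\|_*\le B(k)$, for which $\liminf\rho>0$. For even $k$ the summands can be taken symmetric.*

For $k=4$ we have $L_*=\max\{\sqrt{na},n^{1/3}\}$. Theorem 3 therefore describes the whole transition between the exponent $1/3$ of [5] and the exponent $1/2$ of [7]. We do not claim that the powers of $\ell$, or the outer exponent in Theorem 2, are optimal.

Theorem 2 contains Theorem 1 of [7]. There $a=1$ and (M$_4$) holds. After normalization, assumption (A.4) of [7] gives $n^{-1}\sum_iEe^{|X_{i1}|}\le2e$. Jensen's inequality gives $\|X_i\|_*\le\max\{1,\log_2Ee^{|X_{i1}|}\}$, so $n^{-1}\sum_i\|X_i\|_*^4$ is bounded.

### Method and standard tools

The usual bound on the error of a soft maximum at inverse temperature $\beta$ is $L/\beta$. We replace $L$ by an entropy $H$ that counts only the faces competing for the maximum, and we bound $H$ by integration by parts. For Theorem 3 we also expand derivatives in a log-concave partition of unity.

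The soft maximum and the Gaussian integration by parts come from spin glass theory, as in [2, 3]. Extracting an isotropic Gaussian from $\Sigma\succeq\sigma^2I$ follows [6, 9], and randomized Lindeberg replacement follows [8]. Direct boundary estimates similar to (5) below appear in [1, 5].

We use Hoeffding's inequality, Gaussian isoperimetry, and Prékopa's theorem that marginals of log-concave functions are log-concave. We also use Cramér's theorem, stated in §6, and Nazarov's inequality [4, Lemma A.1]: for a centered Gaussian vector $G\in\mathbb R^m$ with unit variances, any $c\in\mathbb R^m$ and any $u>0$,
$$P\big(|\max_j(G_j-c_j)|\le u\big)\le Cu\sqrt{\log(em)}.$$

Throughout, $\xi_i=X_i/\sqrt n$, and $\zeta_i\sim N(0,\operatorname{Cov}\xi_i)$ are independent of each other and of the $\xi_i$. We have $\|\zeta_i\|_*\le3\|\xi_i\|_*$. Constants $C,c$ depend only on $k$, except that they may also depend on $B,\sigma$ in §3 and on $B$ in §5.

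## 2. Soft maxima and stable functions

By monotone limits, it suffices to consider $A=\prod_j[c_j^-,c_j^+]$ with finite $c_j^-<c_j^+$. Index the $2d$ faces by $\alpha$. Let $b_\alpha(x)$ run through the functions $x_j-c_j^+$ and $c_j^--x_j$, and let $e_\alpha=\nabla b_\alpha$. Then $A=\{M\le0\}$, where $M=\max_\alpha b_\alpha$. For $\beta>0$ put
$$Y=\sum_\alpha e^{\beta b_\alpha},\qquad F=F_\beta=\frac{\log Y}{\beta},\qquad \pi_\alpha=\frac{e^{\beta b_\alpha}}Y,\qquad z=\nabla F=\sum_\alpha\pi_\alpha e_\alpha,$$
$$H=-\log\sum_\alpha\pi_\alpha^2=2\beta(F_\beta-F_{2\beta}).$$
Since $e^{-H}\le\max_\alpha\pi_\alpha\le e^{-H/2}$,
$$0\le\beta(F-M)\le H\le\log(2d),\qquad \|z\|_\infty\le e^{-H/2},\qquad\|z\|_1\le1.\tag{1}$$

The following calculus handles unbounded summands using only the tails of individual coordinates. Call $\omega:\mathbb R^d\to(0,\infty)$ *$\lambda$-stable* if for every $x$ there is a probability vector $\nu$ such that, for all $v$,
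$$\max\Big\{\frac{\omega(x+v)}{\omega(x)},\frac{\omega(x)}{\omega(x+v)}\Big\}\le\sum_j\nu_je^{\lambda|v_j|}.$$
Positive constants and the functions $e^{\beta b_\alpha}$ are $\beta$-stable. The class has three closure properties.

* Any finite sum of $\lambda$-stable functions is $\lambda$-stable. Mix the vectors $\nu$, and use Jensen's inequality for the reciprocal ratio.
* Powers with exponent in $[-1,1]$ preserve $\lambda$-stability.
* Parameters add under products, because $e^{\lambda_1u+\lambda_2u'}\le(\lambda_1e^{\lambda u}+\lambda_2e^{\lambda u'})/\lambda$ for $\lambda=\lambda_1+\lambda_2$.

We say *stable* for $C\beta$-stable. Thus $Y$, $\pi_\alpha$ and $e^H$ are stable.

For a tensor field $\mathcal T$, write $\mathcal T\prec\Omega$ if each entry is bounded in absolute value by a stable function or by zero, and these majorants have sum at most $C\Omega$. This relation respects sums and tensor products.

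The derivative $D^r\log Y$ is $\beta^r$ times the $r$th cumulant tensor of $e_\alpha$ under $\pi$. Expanding cumulants in moments gives, for $1\le r\le k$,
$$D^r\log Y\prec\beta^r,\qquad D^r\log(1+Y)\prec\beta^r,\qquad D^rH\prec\beta^r.\tag{2}$$
For the second relation, add an index $0$ with $b_0=0$ and $e_0=0$.

**Lemma 4.** *Let $\eta,v_1,\dots,v_r$ be random vectors, $r\le k$, and let $\Xi$ be a random variable, all arbitrarily dependent. Suppose $\beta\|\eta\|_*\le c$. For stable $\omega$ and fixed $x$,*
$$E\sup_{0\le s\le1}\omega(x+s\eta)^2\le2\omega(x)^2.\tag{3}$$
*If $\mathcal T\prec\Omega$ and $0\le s\le1$, then*
$$E\big|\Xi\,\mathcal T(x+s\eta)[v_1,\dots,v_r]\big|\le C\|\Xi\|_{L^4}\prod_l\|v_l\|_*\cdot\min\{\Omega(x),E\Omega(x+\eta)\}.$$

*Proof.* Let $S=\sum_j\nu_je^{\lambda|\eta_j|}$. If $2\lambda\|\eta\|_*\le1$, then $ES^2\le2$ by Jensen's inequality. This proves (3). It also gives $E\omega(x+\eta)\ge\omega(x)E(1/S)\ge\omega(x)/\sqrt2$. Apply these two bounds and Hölder's inequality to the majorant of each entry of $\mathcal T$, and sum over the entries. ∎

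## 3. The upper bound in Theorem 1

We use the stable function
$$\Psi=\Psi_\beta=e^{(k+1)H}\frac{Y}{(1+Y)^2}.$$
It dominates the derivatives of a smoothed indicator of $A$. Its expectation is small even for a non-Gaussian sum.

**Lemma 5.** *Let $f_\beta(x)=P(x+N/\beta\in A)$, where $N\sim N(0,I)$. Then $D^kf_\beta\prec\beta^k\Psi$. Moreover, $\Psi\ge1/4$ on $\partial A$.*

*Proof.* We have $f_\beta(x)=\prod_jh_j(x_j)$, where
$$h_j(u)=\Phi(\beta(c_j^+-u))-\Phi(\beta(c_j^--u))\in[0,1].$$
Let $y_j$ be the sum of $e^{\beta b_\alpha}$ over the two faces of coordinate $j$. For $1\le r\le k$ we have $|\Phi^{(r)}(u)|\le Ce^{-(k+1)|u|}$, so $|h_j^{(r)}|\le C\beta^ry_j$.

Suppose that $M>0$ is attained in coordinate $j$. Then both endpoints are at distance at least $M$ from $x_j$, and $y_j\ge1$. For this $j$,
$$h_j\le Ce^{-(k+1)\beta M},\qquad |h_j^{(r)}|\le C\beta^re^{-(k+1)\beta M}y_j.$$
By (1), $e^{-\beta M_+}\le2e^H/(1+Y)$. An entry of $D^kf_\beta$ whose set of distinct indices is $S$ is therefore bounded by the stable function
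$$C\beta^ke^{(k+1)H}(1+Y)^{-k-1}\prod_{j\in S}y_j.$$
Summed over all entries, the products $\prod_{j\in S}y_j$ total at most $CY(1+Y)^{k-1}$. This proves the first claim.

On $\partial A$ we have $1\le Y\le e^H$, so $Y/(1+Y)^2\ge e^{-H}/4$. ∎

**Proposition 6.** *Let $V=\sum_{i=1}^n\eta_i$, with $\eta_i$ independent and centered. Suppose $\|\eta_i\|_*\le(B+2)/\sqrt n$ and $\Gamma=\operatorname{Cov}V\succeq\sigma^2I/2$. There are constants $C_1,c_1$ such that*
$$E\Psi_\beta(V)\le C\sqrt L/\beta\qquad\text{whenever } C_1\sqrt L\le\beta\le c_1\sqrt n.$$

*Proof.* **Step 1: approximate integration by parts.** Let $w_i=\Gamma^{-1}\eta_i$. Then $\sum_iEw_i\eta_i^\top=I$ and $\sum_iEw_{ij}^2\le2/\sigma^2$. For a constant $R$ to be chosen, let $\tau_{ij}$ be $w_{ij}1\{|w_{ij}|\le R/\sqrt n\}$ minus its mean. Put $T=\sum_i\tau_i$. Hoeffding's inequality gives
$$P(\|T\|_\infty>u)\le2d\,e^{-u^2/(2R^2)}.$$
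By Hölder's inequality, the matrix $\mathcal K=\sum_iE\tau_i\eta_i^\top$ satisfies
$$|\mathcal K_{jl}-I_{jl}|\le\Big(\frac{\sqrt n}R\Big)^{1/2}\sum_iE|w_{ij}|^{3/2}|\eta_{il}|\le\Big(\frac{\sqrt n}R\Big)^{1/2}\Big(\frac2{\sigma^2}\Big)^{3/4}\Big(\sum_iE\eta_{il}^4\Big)^{1/4}\le\frac C{\sqrt R}.$$

Let $U$ be a bounded vector field with $DU\prec\beta\Omega$ and $D^2U\prec\beta^2\Omega$. Put $V_i=V-\eta_i$, and let $(\tau_i',\eta_i')$ be an independent copy of $(\tau_i,\eta_i)$. Consider the two quantities
$$E\,\tau_i\cdot U(V)\qquad\text{and}\qquad E\,\tau_i'\cdot DU(V)\eta_i'.$$
By Taylor expansion at $V_i$ and Lemma 4, each differs from $E\,\tau_i\cdot DU(V_i)\eta_i$ by at most $CRn^{-3/2}\beta^2E\Omega(V)$. Summing over $i$ and using the bound on $\mathcal K-I$, we get
$$|E\,T\cdot U(V)-E\operatorname{div}U(V)|\le C\beta\Big(\frac1{\sqrt R}+\frac{R\beta}{\sqrt n}\Big)E\Omega(V)\le\frac\beta4E\Omega(V).\tag{4}$$
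For the last inequality, choose $R$ large and then $c_1$ small. We apply (4) to two fields.

**Step 2: the boundary layer.** Include the index $0$, and let $p_\alpha=e^{\beta b_\alpha}/(1+Y)$. Take $U=\sum_\alpha p_\alpha e_\alpha$ and $\Omega=\sum_{\alpha\ne\gamma}p_\alpha p_\gamma$. Then
$$DU=\frac\beta2\sum_{\alpha\ne\gamma}p_\alpha p_\gamma(e_\alpha-e_\gamma)^{\otimes2},\qquad\nabla p_\alpha=\beta p_\alpha(e_\alpha-U).$$
Hence (4) applies, and $\operatorname{div}U\ge\beta\Omega/2$. Since $\|U\|_1\le1$, it follows that $\beta E\Omega(V)/4\le E\|T\|_\infty\le C\sqrt L$. As $\Omega\ge p_0(1-p_0)$, we obtain
$$E\Big[\frac{Y}{(1+Y)^2}(V)\Big]\le\frac{C\sqrt L}\beta.\tag{5}$$

**Step 3: the entropy.** Take $U=\Psi z$ and $\Omega=\Psi$. By (2), inequality (4) applies, and $\|\nabla\log\Psi\|_1\le C\beta$. Also $\operatorname{div}z=\beta(1-|z|^2)$. Thus (1) gives
$$\operatorname{div}U\ge\beta\Psi(1-Ce^{-H/2})\ge\frac34\beta\Psi-C'\beta\frac Y{(1+Y)^2}.$$
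The second inequality holds because $H$ is bounded on the set where $Ce^{-H/2}>1/4$. On the other hand,
$$T\cdot U\le\|T\|_\infty\Psi\le\frac\beta4\Psi+(2d)^{k+1}\big(\|T\|_\infty-\beta/4\big)_+.$$
The last term has expectation at most $C$ if $C_1$ is large. Now (4) and (5) give $\beta E\Psi(V)/4\le C\sqrt L$. ∎

**Proof of the upper bound.** We may assume that $L/n$ is smaller than any prescribed constant, since otherwise the bound is trivial. Put $t_0=2/(\sigma^2c_1^2n)\le1/2$ and $s_0=\sqrt{1-t_0}$. With $Z$ independent of $W$, let
$$\chi(s)=P(sW+\sqrt{1-s^2}\,Z\in A).$$

Fix $s\in[0,s_0]$ and set
$$\beta=\max\Big\{C_1\sqrt L,\ \Big(\frac{2}{\sigma^2(1-s^2)}\Big)^{1/2}\Big\}\le c_1\sqrt n.$$
Let $V=sW+G$, where $G\sim N(0,(1-s^2)\Sigma-\beta^{-2}I)$ is independent of $W$. Then $\chi(s)=Ef_\beta(V)$. Splitting $G$ into $n$ i.i.d. parts shows that Proposition 6 applies to $V$. Differentiating in $s$ with $\beta$ held fixed gives
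$$\chi'(s)=\sum_iE\big\{Df_\beta(V)[\xi_i]-sD^2f_\beta(V)[\xi_i',\xi_i']\big\},$$
where $\xi_i'$ is an independent copy of $\xi_i$.

In the $i$th term, condition on $V-s\xi_i$ and replace $f_\beta$ by its Taylor polynomial of degree $k-1$ at that point. The resulting expectation involves only moments of $\xi_i$ of order at most $k-1$. For Gaussian $\xi_i$ it vanishes by integration by parts, so it vanishes under (M$_k$). By Lemmas 4 and 5, the remainder is at most $Cn^{-k/2}\beta^kE\Psi(V)$. Proposition 6 therefore gives
$$|\chi'(s)|\le Cn^{1-k/2}\sqrt L\,\beta^{k-1}\le Cn^{1-k/2}\big(L^{k/2}+\sqrt L\,(1-s)^{-(k-1)/2}\big).$$
Since $k\ge4$ and $1-s_0\ge c/n$, integration yields
$$|\chi(s_0)-P(Z\in A)|\le C\big(L^{k/2}n^{1-k/2}+\sqrt{L/n}\big).\tag{6}$$

It remains to remove the noise $\eta=\sqrt{t_0}Z$. Take $\beta=c_2\sqrt n$, with $c_2\le c_1$ small enough for (3) to apply to $\eta$. If $1_A(x)\ne1_A(x+\eta)$, the segment from $x$ to $x+\eta$ meets $\partial A$. By Lemma 5 and (3), this has probability at most $C\Psi_\beta(x)$.

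Apply Proposition 6 to $s_0W$, and to $s_0$ times an independent copy of $Z$. This gives
$$|\chi(s_0)-P(s_0W\in A)|+|P(Z\in A)-P(s_0Z\in A)|\le C\sqrt{L/n}.$$
Combining this with (6) proves the bound for the rectangle $A/s_0$, which is arbitrary. ∎

## 4. Smoothing under a gap, and proof of Theorem 2

Let $g(u)=1/(1+e^u)$ and $0<\theta\le\beta$. Let $\mathcal E$ be the supremum of $|Ef(W)-Ef(Z)|$ over
$$f\in\{\theta F_\beta,\ \theta F_{2\beta},\ g(\theta F_\beta)\}$$
and over all real constants $c_j^\pm$, in either order. Changing these constants also produces the functions $g(\theta F_\beta-y)$.

**Lemma 7.** *Let $0<a'\le1$, and suppose that either $\Sigma$ has gap $a'$ or $a'\le1/L$. Let $\theta=K\sqrt L$ and $\beta=\theta/a'$, where $K$ exceeds a sufficiently large absolute constant. Then $\rho\le C(K^{-1/2}+\mathcal E)$.*

*Proof.* We first show that
$$a'EH(Z)\le C.\tag{7}$$
If $a'\le1/L$, this follows from (1). So assume that $\Sigma$ has gap $a'$, and write $|v|_\Sigma^2=v^\top\Sigma v$.

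Call distinct faces *close* if $|e_\alpha-e_\gamma|_\Sigma^2<a'/2$. Two upper faces, or two lower faces, have squared distance at least $2a'$. By the triangle inequality, each face is close to at most one other face. Hence
$$\operatorname{tr}(\Sigma Dz)=\frac\beta2\sum_{\alpha,\gamma}\pi_\alpha\pi_\gamma|e_\alpha-e_\gamma|_\Sigma^2\ge\frac{a'\beta}4(1-2e^{-H}).$$
Let $\omega=e^{a'H/64}$. Since $\|\nabla H\|_1\le4\beta$, we have $|z^\top\Sigma\nabla\log\omega|\le a'\beta/16$. Also $\omega e^{-H}\le1$. Gaussian integration by parts gives
$$E[\omega(Z)\,Z\cdot z(Z)]\ge\theta\Big(\frac3{16}E\omega(Z)-\frac12\Big).$$
Because $1\le\omega\le2d$, the left side is at most
$$C\sqrt L\,E\omega(Z)+2d\,E(\|Z\|_\infty-C\sqrt L)_+\le C'\sqrt L\,E\omega(Z).$$
For $K\ge16C'$ we obtain $E\omega(Z)\le4$, and (7) follows by Jensen's inequality.

Since $a'H=2\theta(F_\beta-F_{2\beta})$, we also have $a'EH(W)\le C+4\mathcal E$. By (1), $\theta E(F-M)\le C+4\mathcal E$ at both $W$ and $Z$.

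Let $(V,V')$ be either ordering of $(W,Z)$, let $s\in\mathbb R$, and let $y\ge1$. Markov's inequality gives
$$\begin{aligned}P(\theta M(V)\le s)&\le P(\theta F(V)\le s+y)+(C+4\mathcal E)/y\\&\le Eg(\theta F(V)-s-2y)+e^{-y}+(C+4\mathcal E)/y\\&\le P(\theta M(V')\le s+3y)+C/y+5\mathcal E.\end{aligned}$$
Use $s=0$ for one ordering and $s=-3y$ for the other. Nazarov's inequality then gives $\rho\le C(y/K+1/y+\mathcal E)$. Take $y=\sqrt K$. ∎

**Proof of Theorem 2.** Define $K$ by
$$K^{-k-1/2}=B^kL^{k/2}a^{-k}n^{1-k/2}.$$
We may assume that $K$ is large. Take $a'=a$ in Lemma 7. Then $\beta^k\sum_i\|\xi_i\|_*^k\le K^{-1/2}$, so every $\beta\|\xi_i\|_*$ is small.

The derivatives of $g$ are bounded. By (2) and the chain rule, each test function satisfies $D^kf\prec\beta^k$. Replace the $\xi_i$ by the $\zeta_i$ one at a time. Taylor terms of degree at most $k-1$ cancel by (M$_k$), and Lemma 4 bounds the remainders. Thus
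$$\mathcal E\le C\beta^k\sum_i\|\xi_i\|_*^k\le CK^{-1/2}.$$
Lemma 7 gives $\rho\le CK^{-1/2}$, as claimed. ∎

## 5. Proof of Theorem 3(i)

Plain replacement gives an error of order $\theta\beta^{k-1}n^{1-k/2}$. The next proposition replaces a factor $\beta^2$ by $L$, at a logarithmic cost. It needs no condition on the covariance.

**Proposition 8.** *Assume (M$_k$) and $\max_i\|X_i\|_*\le B$. Let $0<\theta\le\beta$ and $\beta^2\ge L$. Put $\delta=3B/\sqrt n$ and $\Lambda=8\log(e\beta^2/L)$. If $\beta\delta\Lambda\le c$, then for $f=\theta F$ and for $f=g(\theta F)$,*
$$|Ef(W)-Ef(Z)|\le C\theta\beta^{k-3}\delta^{k-2}L\Lambda^{k-1}.$$

*Proof.* **Step 1: a log-concave partition of unity.** In this proof put $p_0=g(\theta F)$, and $p_\gamma=(1-p_0)\pi_\gamma$ for each face $\gamma$. Since $F$ is convex and $\theta\le\beta$, the following functions are concave:
$$\log\pi_\alpha=\beta(b_\alpha-F),\qquad\log p_0=-\log(1+e^{\theta F}),$$
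$$\log p_\gamma=\beta b_\gamma-(\beta-\theta)F-\log(1+e^{\theta F}).$$
Let $J=(\alpha_1,\dots,\alpha_{k-2};\gamma_1,\dots,\gamma_{k-1})$, where each $\alpha_r$ is a face and each $\gamma_r$ is a face or $0$. Define
$$h_J=\prod_r\pi_{\alpha_r}\prod_rp_{\gamma_r},\qquad\mu_J(v)=\max_r|e_{\alpha_r}\cdot v|.$$
There are at most $e^{CL}$ functions $h_J$. They are log-concave and stable, and they sum to one. By (2),
$$\|\nabla\log h_J\|_1\le C\beta,\qquad D^2h_J\prec\beta^2h_J.\tag{8}$$

There are coefficients $c_J(v)$, independent of $x$, such that
$$D^{k-2}f(x)[v,\dots,v]=\sum_Jc_J(v)h_J(x),\qquad|c_J(v)|\le C\theta\beta^{k-3}\mu_J(v)^{k-2}.\tag{9}$$
To see this, apply the chain rule and the cumulant formula for the derivatives of $F$. Each resulting term has three factors, for some $1\le r\le k-2$:

* the number $\theta^r\beta^{k-2-r}\le\theta\beta^{k-3}$;
* a polynomial in $p_0$ of degree at most $k-1$, because $g'=g^2-g$;
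* the $\pi^{\otimes(k-2)}$-average of a fixed homogeneous polynomial of degree $k-2$ in $e_{\alpha_1}\cdot v,\dots,e_{\alpha_{k-2}}\cdot v$.

Finally, $p_0^l$ is the sum of $\prod_rp_{\gamma_r}$ over all tuples with $\gamma_1=\dots=\gamma_l=0$. This proves (9).

**Step 2: one replacement.** Fix $I\subset\{1,\dots,n\}$. In this step and the next, condition on $y=\sum_{l\notin I}\xi_l$, and put $G=\sum_{l\in I}\zeta_l$. For $i\in I$ define
$$\Delta_i=Ef(y+G)-Ef(y+G-\zeta_i+\xi_i),$$
and, for deterministic $v$,
$$q_{iJ}(v)=Eh_J(y+G-\zeta_i+v),\qquad q_{iJ}=q_{iJ}(0),\qquad w_{iJ}=\nabla\log q_{iJ}(0).$$
By (8), $\|w_{iJ}\|_1\le C\beta$. Hence
$$\kappa_{iJ}:=E(w_{iJ}\cdot\zeta_i)^2=E(w_{iJ}\cdot\xi_i)^2\le C\beta^2\delta^2.$$
By Prékopa's theorem $q_{iJ}(\cdot)$ is log-concave. Therefore
$$q_{iJ}(v)\le q_{iJ}e^{w_{iJ}\cdot v},\qquad\sum_Jq_{iJ}(v)=1.\tag{10}$$
The remainders $R_{iJ}(v)=q_{iJ}(v)-q_{iJ}(1+w_{iJ}\cdot v)$ sum to zero over $J$. Thus (10) gives
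$$\sum_J|R_{iJ}(v)|=2\sum_JR_{iJ}(v)_+\le2\sum_Jq_{iJ}(w_{iJ}\cdot v)^2e^{|w_{iJ}\cdot v|}.\tag{11}$$

By (9), the Taylor remainder after degree $k-1$ of $v\mapsto Ef(y+G-\zeta_i+v)$ equals
$$\int_0^1\frac{(1-s)^{k-3}}{(k-3)!}\sum_Jc_J(v)R_{iJ}(sv)\,ds.$$
By (M$_k$), $\Delta_i$ is the difference between the expectations of this expression at $v=\zeta_i$ and at $v=\xi_i$. For either choice of $v$, split each term according to whether $\mu_J(v)\le\Lambda\delta$.

Where $\mu_J(v)\le\Lambda\delta$, use (9) and (11). The variable $u=w_{iJ}\cdot v$ satisfies $Ee^{|u|/\nu}\le2$ with $\nu=C\beta\delta\le1/\Lambda\le1/8$. Splitting at $|u|=1$ gives
$$Eu^2e^{|u|}\le e\kappa_{iJ}+C\nu^2e^{-1/(2\nu)}\le e\kappa_{iJ}+C\delta^2L.$$

Where $\mu_J(v)>\Lambda\delta$, write $R_{iJ}$ as an integral of $D^2h_J$. Apply (8) and Lemma 4 with $\Xi=\mu_J(v)^{k-2}1\{\mu_J(v)>\Lambda\delta\}$. Since $\|\Xi\|_{L^4}\le C\delta^{k-2}e^{-\Lambda/8}$,
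$$E\,\Xi|R_{iJ}(sv)|\le Cq_{iJ}\beta^2\delta^ke^{-\Lambda/8}\le Cq_{iJ}\delta^kL.$$
With $\Theta=\theta\beta^{k-3}(\Lambda\delta)^{k-2}$, the two estimates yield
$$|\Delta_i|\le C\Theta\Big(\sum_Jq_{iJ}\kappa_{iJ}+\delta^2L\Big).\tag{12}$$

**Step 3: summing over the Gaussian indices.** We claim that
$$\mathcal I:=\sum_{i\in I}\sum_Jq_{iJ}\kappa_{iJ}\le CL.\tag{13}$$
Fix $i$. The variable $u_J=w_{iJ}\cdot\zeta_i$ is centered Gaussian with small variance $\kappa_{iJ}$. By (10),
$$q_{iJ}(\zeta_i)=q_{iJ}e^{u_J}-D_J,\qquad\text{where }0\le D_J\le q_{iJ}e^{u_J}.$$
Summing over $J$ and taking expectations gives
$$\sum_JED_J=\sum_Jq_{iJ}(e^{\kappa_{iJ}/2}-1)\le\sum_Jq_{iJ}\kappa_{iJ}.$$
Also $Eu_Je^{u_J}\ge\kappa_{iJ}$. Splitting at $u_J=1/4$ gives
$$Eu_JD_J\le\tfrac14ED_J+64q_{iJ}Eu_J^4e^{u_J}\le\tfrac14ED_J+Cq_{iJ}\kappa_{iJ}^2.$$
For $c$ small, these bounds imply
$$\sum_JE\,u_Jq_{iJ}(\zeta_i)\ge\tfrac12\sum_Jq_{iJ}\kappa_{iJ}.$$

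Let $T_J=\sum_{i\in I}w_{iJ}\cdot\zeta_i$, a centered Gaussian variable with variance $\kappa_J=\sum_{i\in I}\kappa_{iJ}$. Sum the last inequality over $i$, and apply Cauchy–Schwarz together with $\sum_Jh_J=1$:
$$\frac{\mathcal I}2\le E\sum_Jh_J(y+G)T_J\le\Big(\sum_J\kappa_JEh_J(y+G)\Big)^{1/2}\Big(E\max_{J:\kappa_J>0}\frac{T_J^2}{\kappa_J}\Big)^{1/2}.$$
By (10), $Eh_J(y+G)=Eq_{iJ}(\zeta_i)\le2q_{iJ}$ for every $i\in I$. So the first factor is at most $\sqrt{2\mathcal I}$. The second is at most $C\sqrt L$, by a union bound over $e^{CL}$ standard normal variables. This proves (13).

**Step 4: random replacement.** Let $e(I)=Ef(\sum_{i\in I}\zeta_i+\sum_{i\notin I}\xi_i)$. By (12) and (13),
$$|e(I)-e(I\setminus\{i\})|\le C\Theta\beta^2/n,\qquad\sum_{i\in I}|e(I)-e(I\setminus\{i\})|\le C\Theta L.$$
Let $I_t$ contain each index independently with probability $t$. Then
$$\frac d{dt}Ee(I_t)=\sum_iE\big[e(I_t\cup\{i\})-e(I_t\setminus\{i\})\big]=\frac1tE\sum_{i\in I_t}\big[e(I_t)-e(I_t\setminus\{i\})\big].$$
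The absolute value of this derivative is at most $C\Theta\min\{\beta^2,L/t\}$. Its integral over $[0,1]$ is at most $C\Theta L\Lambda$. ∎

**Proof of Theorem 3(i).** Put $\epsilon_n=L\ell^2/L_*\to0$. If $\bar a>a$, then $L_*=n^{1/3}$, so $\bar a\le1/L$ for large $n$. Thus Lemma 7 applies with $a'=\bar a$ in either case.

Fix a large $K$, and take $\theta,\beta$ as in that lemma. Then $\Lambda\le C_K\ell$. Since $L_*=n\bar a^2(n\bar a^3)^{-2/k}\le n\bar a^2$, we have $(\beta\delta\Lambda)^2\le C_K\epsilon_n\to0$. Proposition 8, applied at $\beta$ and at $2\beta$, gives
$$\mathcal E\le C_K\frac{L^{k/2}\ell^{k-1}}{n^{k/2-1}\bar a^{\,k-3}}\le C_K\epsilon_n^{k/2}\to0.$$
Hence $\limsup\rho\le CK^{-1/2}$. Let $K\to\infty$. ∎

## 6. Lower bounds

The vector of the first $k$ standard normal moments lies in the interior of the convex hull of $\{(x,\dots,x^k):x\in\mathbb Q\}$. Otherwise, separation would give a nonzero nonnegative polynomial with nonpositive Gaussian mean.

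Hence there is a variable $\varepsilon$ with finitely many rational values whose first $k-1$ moments are standard normal and whose $k$th cumulant $\kappa$ is positive. For even $k$, multiplying by an independent sign makes $\varepsilon$ symmetric and preserves these properties.

Let $S_m$ be the normalized sum of $m$ independent copies of $\varepsilon$, and put $\bar\Phi=1-\Phi$. The cumulants of orders $3,\dots,k-1$ vanish. Cramér's theorem [11, Ch. VIII] therefore gives, as $m\to\infty$ and uniformly in any range $1\le x\le o(\sqrt m)$,
$$\log\frac{P(S_m>x)}{\bar\Phi(x)}=\Big(\frac\kappa{k!}+o(1)\Big)\frac{x^k}{m^{k/2-1}}+O\Big(\frac x{\sqrt m}\Big).\tag{14}$$

### The lower bound in Theorem 1

Let the $X_{ij}$ be independent copies of $\varepsilon$. For bounded $n$, an atom of $S_n$ gives $\rho\ge c$, so assume that $n$ is large. Since $\rho$ is nondecreasing in $d$, we may assume $L\le n^{1-2/k}$. Indeed, the largest such $d$ already has $r_{n,d}\ge c$.

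Choose $x$ with $\bar\Phi(x)=1/(8d)$, so that $1\le x\asymp\sqrt L$. The sum $S_n$ lies in a lattice $(h/\sqrt n)\mathbb Z$ with fixed $h\in(0,1]$. Thus $[x,x+h/\sqrt n]$ contains an open interval of length $h/(2\sqrt n)$ that $\max_jW_j$ never enters. On this interval the density of $\max_jZ_j$ is at least $cx$. Hence $\rho\ge c\sqrt{L/n}$.

Now let $u=L^{k/2}n^{1-k/2}\le1$. If $u\le C\sqrt{L/n}$, we are done. Otherwise, for $C$ large, (14) gives $P(S_n>x)\ge(1+cu)/(8d)$. Therefore
$$\rho\ge\Big(1-\frac1{8d}\Big)^d-\Big(1-\frac{1+cu}{8d}\Big)^d\ge c'u.\qquad∎$$

### Proof of Theorem 3(ii)

It suffices to show that every subsequence has a further subsequence on which the supremum of $\rho$ over the class is bounded below. If $\bar a$ is bounded below, then $L\ge cn^{1-2/k}$ and the preceding example applies. We may therefore assume $\bar a\to0$.

Set
$$m=\lceil n\bar a^2\ell^k\rceil,\qquad\eta=\sqrt{m/n},\qquad D=\lfloor m(n\eta^3)^{-2/k}\rfloor.$$
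Then $\eta\sim\bar a\ell^{k/2}\to0$ and $n\eta^3\ge\ell^{3k/2}$. Consequently,
$$D\sim L_*\ell^{k-3}\to\infty,\qquad D\le m\ell^{-3},\qquad\eta D\to\infty,\qquad\eta D^{k/2}m^{1-k/2}\to1.\tag{15}$$

**Construction.** Let $r=\sqrt{2\bar a}$, and let $\mathcal N$ be a maximal $r$-separated subset of the unit sphere in $\mathbb R^{D+1}$. By volume comparison, $|\mathcal N|\le(3/r)^{D+1}\le e^{CD\ell}$.

Every unit vector has at least $2^D$ points of $\mathcal N$ within distance $10r$. Indeed, the tangent ball of radius $6r$ contains $2^D$ points at mutual distance at least $3r$, again by volume. Lift these points orthogonally to the sphere and choose a net point within distance $r$ of each. The chosen points are distinct.

Define one block of coordinates by
$$X_{iv}=\sqrt{1-\eta^2}\,\langle G_i,v\rangle+\varepsilon_{iv}1\{i\le m\},\qquad v\in\mathcal N.$$
Here the $G_i$ are standard Gaussian vectors, the $\varepsilon_{iv}$ are copies of $\varepsilon$, and all are independent. Take $2^D$ independent blocks. Since $D\ell=o(L)$, this uses at most $d$ coordinates. Fill the remaining coordinates with independent standard normals; they play no further role.

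The array satisfies (M$_k$) and $\|X_i\|_*\le B(k)$, and it is symmetric when $\varepsilon$ is. The matrix $\Sigma$ has unit diagonal, and its other entries are at most $1-r^2/2\le1-a$.

**A coupling.** In each block we can realize
$$Z_v=\sqrt{1-\eta^2}\,\langle G,v\rangle+\eta N_v,\qquad W_v=\sqrt{1-\eta^2}\,\langle G,v\rangle+\eta Q(N_v).$$
Here $G$ and the $N_v$ are independent standard Gaussians, and $Q$ is the quantile map from $N(0,1)$ to $S_m$.

Let $\Delta=c_3/(\eta\sqrt D)$, with $c_3>0$ a small constant. We claim that for every fixed $C$ and all large $n$,
$$Q(x)>x+\Delta\qquad\text{for }\sqrt D/2\le x\le C\sqrt{D\ell}.\tag{16}$$
Put $y=x+\Delta$. By (15), $y=o(\sqrt m)$ and $m^{-1/2}=o(1/(\eta\sqrt D))$. Hence (14) and (15) give
$$\log\frac{P(S_m>y)}{\bar\Phi(y)}\ge\frac{cy}{\eta\sqrt D}>2y\Delta\ge\log\frac{\bar\Phi(x)}{\bar\Phi(y)}.$$
Thus $P(S_m>y)>\bar\Phi(x)$, which is (16).

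In a given block, the following events hold together with probability at least $1-3e^{-D}$:

1. $|G|\le4\sqrt D$;
2. $\max_vN_v\le C\sqrt{D\ell}$;
3. some $v\in\mathcal N$ within distance $10r$ of $G/|G|$ has $N_v\ge\sqrt D$.

The first two are standard Gaussian tail bounds. The third fails with probability at most $\exp(-2^D\bar\Phi(\sqrt D))\le e^{-D}$, since $\log2>1/2$.

On these events, the maximizer $v_*$ of $Z_v$ in the block satisfies
$$\eta N_{v_*}\ge\eta\sqrt D-50r^2|G|\ge\eta\sqrt D/2,$$
because $r^2=o(\eta)$. By (16), $W_{v_*}>Z_{v_*}+c_3/\sqrt D$. Let $M_W$ and $M_Z$ be the maxima over all $2^D$ blocks. A union bound gives
$$P(M_W>M_Z+c_3/\sqrt D)\ge1-3(2/e)^D\to1.\tag{17}$$

**Detecting the shift.** Choose $s$ so that the Gaussian maximum in one block exceeds $s$ with probability $2^{-D}$. Write $2^{-D}=\bar\Phi(x_0)$; then $x_0\ge\sqrt D$ for large $D$.

The block maximum is a $1$-Lipschitz function of a standard Gaussian vector. By Gaussian isoperimetry, it exceeds $s+u$ with probability at most
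$$\bar\Phi(x_0+u)\le e^{-x_0u}2^{-D}\qquad(u\ge0).$$
Independence of the blocks now gives
$$P(M_Z\le s)\to e^{-1},\qquad\liminf P(M_Z\le s+c_3/\sqrt D)\ge\exp(-e^{-c_3}).$$
By (17), $\limsup P(M_W\le s+c_3/\sqrt D)\le e^{-1}$. Therefore
$$\liminf\rho\ge\exp(-e^{-c_3})-e^{-1}>0.\qquad∎$$
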